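\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,palatino}
\usepackage{hyperref}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Li{\mathcal L}
\newcommand\X{\mathcal X}
\newcommand\St{\mathfrak S}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\eA{\mathsf A}
\newcommand\eB{\mathsf B}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bmm{\mathbf m}
\newcommand\Un{\mathrm U}
\newcommand\PU{\mathrm{PU}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newenvironment{theoremintro}[1]{\begin{center}\begin{minipage}{0.85\textwidth}\textsc{Theorem} (Theorem~\ref{#1}) --- \itshape}{\end{minipage}\end{center}}

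\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Strong Eigenstate Thermalization in\\ Translation-Invariant Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong eigenstate thermalization hypothesis (ETH) predicts that every eigenstate of a chaotic, periodically driven spin chain is locally close to the maximally mixed state. We prove it for a family of nearest-neighbour circuits in which one fixed two-site gate is used at every position, at every time and for every system size. The sites have dimension $9$, or $p^2$ for any odd prime $p$. The gates are not Clifford, and depend on a one-site unitary that ranges over an open set of full measure. First, we show that on the infinite chain every initial state, without any hypothesis, is locally close to maximally mixed at all but a vanishing fraction of space-time points, uniformly in the state. In particular, the trace is the only state that is periodic in space and time. Second, we deduce the strong ETH on rings, for diagonal and off-diagonal matrix elements. To our knowledge this is its first proof for a translation-invariant local dynamics. The argument has a parallel in the soliton method for randomization in abelian cellular automata.
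\end{abstract}

\section{Introduction}
\label{sec:intro}

An isolated quantum system evolves reversibly, and yet its local observables are expected to relax to equilibrium. The usual explanation is the eigenstate thermalization hypothesis (ETH) of Deutsch and Srednicki \cite{Deutsch,Srednicki}: the eigenstates themselves look thermal. For a periodically driven system without conserved quantities, thermal means locally maximally mixed \cite{DAlessioRigol,Lazarides}. The \emph{weak} ETH tolerates a vanishing fraction of exceptional eigenstates. It holds very generally under translation invariance \cite{Biroli,Mori}, even for systems that do not thermalize. The \emph{strong} ETH tolerates no exception, and is the form that gives thermalization from every initial state. It is supported by numerical evidence \cite{KimIkedaHuse}, but proving it for even one translation-invariant local dynamics has, as far as we know, remained an open problem.

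The rigorous results give up either locality or homogeneity. Sugimoto, Henheik, Riabov and Erd\H{o}s \cite{Sugimoto} treat translation-invariant random Hamiltonians with mean-field interactions. Ippoliti and Long \cite{IppolitiLong} build circuits from linear feedback shift registers, whose eigenstates are thermal outside a two-dimensional eigenspace. The closest work is due to Tsuji \cite{Tsuji}, who proves the strong ETH, with exponentially small errors, for Clifford circuits that implement a Singer cycle. In the last two constructions the gates vary with the position, and they are chosen anew for each length so that a certain polynomial over $\F_2$ is irreducible with roots of maximal order.

For homogeneous circuits, the known theorems restrict the initial state. Dual-unitary circuits \cite{BKP} thermalize the so-called solvable states \cite{Piroli}, but even maximally chaotic ones can have non-thermal eigenstates \cite{Logaric}. Translation-invariant Clifford dynamics without solitons thermalize, at almost all times, generic product states and short-range entangled states near equilibrium \cite{GUWZ,KapustinRadamovich}.\medskip

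In this paper we study a brickwork circuit made of a single gate $U_u$ on $\C^q\otimes\C^q$, where $q=p^2$ and $p$ is an odd prime (Definition~\ref{def:gate}). The parameter $u\in\Un(q)$ is required to be \emph{generating} (Definition~\ref{def:generating}). This condition involves one site only. It holds on an open set of full Haar measure, and we give explicit matrices that satisfy it (Proposition~\ref{prop:generic}). Our first result concerns the infinite chain.

\begin{theoremintro}{thm:main}
Let $u$ be generating and let $O$ be a local observable. Over a space-time box of side $n$, the mean absolute difference between the expectation of $O$ and its infinite-temperature value tends to $0$ as $n\to\infty$, uniformly over all initial states.
\end{theoremintro}

It follows that every spatially periodic state converges to the trace along a set of times of density one, and that no state other than the trace is periodic in both space and time. No classical cellular automaton behaves in this way, since it always has periodic orbits. The uniformity over all states lets us pass to finite systems.

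\begin{theoremintro}{thm:eth}
If $u$ is generating, the circuit satisfies the strong ETH: for every local observable $O$, and any orthonormal bases $(\psi_i)$ of joint eigenvectors of the evolution and the translation on the rings of $2N$ sites,
\[\max_{i,j}\bigl|\langle\psi_i,O\psi_j\rangle-\tau(O)\delta_{ij}\bigr|\longrightarrow0\qquad(N\to\infty),\]
where $\tau$ is the normalized trace. After averaging over the position of $O$, the same holds for arbitrary eigenvectors of the evolution.
\end{theoremintro}

There is no disorder, and no length is excluded. On the other hand, our proof uses compactness, so unlike \cite{Tsuji} it gives no rate of convergence.

The view of solitons as the obstruction to convergence in density comes from Hellouin de Menibus, Salo and Theyssier \cite{HST}, who proved that an abelian cellular automaton randomizes harmonically mixing measures in density exactly when it has no soliton. Their key step \cite[Proposition~6]{HST} turns a failure on a set of times of positive density, by recurrence inside a bounded window, into a soliton: a finite object, which algebra can then rule out. Kapustin and Radamovich \cite{KapustinRadamovich} applied that theorem to Clifford dynamics, which permute the Weyl operators as an abelian automaton permutes characters. Our gates do not permute the Weyl operators. We follow the total Fourier weight of a window, and we use a stationary random state.

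What makes this weight usable is a symmetry argument. Seen along a light ray, the circuit alternates the rotation $u$ with a Kennedy--Tasaki duality \cite{KennedyTasaki,Oshikawa}, in its version for the group $\Z_p\times\Z_p$ \cite{Else,Duivenvoorden}; see also \cite{LiOshikawaZheng}. The Fourier weight strictly decreases across a duality when the incoming state breaks this group completely, and strictly increases when the outgoing state does. To switch from decreasing to increasing, a state has to keep some symmetry on both sides of the rotation. It is then invariant under all of $\Un(q)$, and we show that such a state cannot be dual to a symmetry-breaking one. The duality, its selection rule for string order (compare \cite{PollmannTurner}) and the role of solitons in dual-unitary circuits \cite{BKPsolitons,HoldenDye} are known. Their use to classify stationary states appears to be new.\medskip

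Section~\ref{sec:defs} introduces the circuits and reduces the problem to invariant measures on the space of states. Section~\ref{sec:lines} describes the evolution of light-like lines. In Section~\ref{sec:solitons} we show that stationary lines are fully symmetric, and extract a soliton from any failure of thermalization. Section~\ref{sec:main} excludes solitons, proves the first theorem and gives examples. Section~\ref{sec:other} deals with rings and eigenstates, and Section~\ref{sec:open} lists some questions.

\section{Definitions and tools}
\label{sec:defs}

We fix an odd prime $p$ and put $q=p^2$ and $\zeta=e^{2i\pi/p}$. Let $M_d$ be the algebra of complex $d\times d$ matrices, and let $\A=\bigotimes_{\Z}M_q$ be the $C^*$-algebra of the infinite chain. An observable is \emph{local} if it acts on finitely many sites. A \emph{state} is a positive linear functional with value $1$ on the identity. The set $\St$ of states of $\A$ is compact and metrizable in the weak-$*$ topology. We write $\tau$ for the normalized trace of $\A$ or of any matrix algebra; it is the infinite-temperature state. Orthogonality of operators refers to the inner product $\tau(O^*O')$.

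\subsection{Circuits acting on states}

Let $s$ be the automorphism of $\A$ that shifts by one site to the right, and let $\sigma=s^2$. Given a unitary $U$ on $\C^q\otimes\C^q$, the \emph{brickwork circuit} applies $U$ to the pairs of sites $(2j,2j+1)$ in its even layers, and to the pairs $(2j+1,2j+2)$ in its odd layers. In the Heisenberg picture an even layer is the automorphism $\beta$ that acts by $O\mapsto U^*OU$ on each pair, and one period of the evolution is
\[\alpha=\beta\circ s\beta s^{-1}.\]
The translations along the two light rays are
\[P=\beta s,\qquad Q=\beta s^{-1}.\]
As $\sigma$ commutes with $\beta$ and $P=Q\sigma$, these automorphisms commute, and $\alpha=PQ$, $\sigma=PQ^{-1}$.

\begin{definition}[Thermalization]
The circuit \emph{thermalizes uniformly in density} if, for every local observable $O$,
\[\varepsilon_O(n)=\sup_{\omega\in\St}\ \frac1{n^2}\sum_{0\le t,x<n}\bigl|\omega(\alpha^t\sigma^xO)-\tau(O)\bigr|\ \underset{n\to\infty}{\longrightarrow}\ 0 .\]
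\end{definition}

The supremum over $\omega$ makes the position of the box irrelevant. Some exceptional points must be allowed, since by reversibility the state can be prescribed at any given time.

A Borel probability measure on $\St$ is \emph{stationary} if it is invariant under $\omega\mapsto\omega\circ P$ and $\omega\mapsto\omega\circ Q$. The Dirac mass $\delta_\tau$ is an example.

\begin{proposition}
\label{prop:stationary}
If the circuit does not thermalize uniformly in density, it has a stationary measure other than $\delta_\tau$.
\end{proposition}

\begin{proof}
There are $O$, $\varepsilon>0$, integers $n_i\to\infty$ and states $\omega_i$ for which the average in the definition is at least $\varepsilon$. Let $\mu$ be an accumulation point of the measures $n_i^{-2}\sum_{0\le t,x<n_i}\delta_{\omega_i\circ\alpha^t\sigma^x}$. It is invariant under $\alpha$ and $\sigma$, and $\int|\omega(O)-\tau(O)|\,d\mu\ge\varepsilon$. Since $P^2=\alpha\sigma$ and $Q=P\sigma^{-1}$, the mean of $\mu$ and its image under $P$ is stationary. It is not $\delta_\tau$.
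\end{proof}

We also need the ergodic decomposition of translation-invariant states, for which we refer to \cite[Section~4.3]{BR}.

\begin{theorem}[Ergodic decomposition]
\label{thm:decomposition}
Let $\B$ be a separable unital $C^*$-algebra, and let $\hat s$ be an automorphism such that $\|F\,\hat s^j(F')-\hat s^j(F')F\|\to0$ as $|j|\to\infty$, for all $F,F'\in\B$. Call \emph{ergodic} the extreme points of the set of $\hat s$-invariant states.
\begin{enumerate}[(i)]
\item An invariant state $\xi$ is ergodic if and only if $\frac1n\sum_{j=1}^n\xi(F\,\hat s^j(F'))\to\xi(F)\xi(F')$ for all $F,F'\in\B$.
\item Every invariant state is the barycentre of a unique Borel probability measure on the ergodic states.
\end{enumerate}
\end{theorem}

By (i) and the mean ergodic theorem in the GNS space, an ergodic state $\xi$ satisfies
\begin{equation}
\label{eq:variance}
\xi(\Delta_n^*\Delta_n)+\xi(\Delta_n\Delta_n^*)\longrightarrow0,\qquad\text{where}\quad \Delta_n=\frac1n\sum_{l=r}^{r+n-1}\hat s^l(F)-\xi(F),
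\end{equation}
for every $F\in\B$ and $r\in\Z$.

\subsection{Weyl operators and the gates}

Let $V=\F_p^2$, with the symplectic form $[a,b]=a_1b_2-a_2b_1$. On $\C^p$ put $X\ket j=\ket{j+1}$ and $Z\ket j=\zeta^j\ket j$. The \emph{Weyl operators} $W(a)=\zeta^{-a_1a_2}Z^{2a_1}X^{a_2}$, for $a\in V$, form an orthonormal basis of $M_p$ and satisfy
\begin{equation}
\label{eq:weyl}
W(a)W(b)=\zeta^{[a,b]}W(a+b)=\zeta^{2[a,b]}W(b)W(a),\qquad W(a)^p=1 .
\end{equation}

We identify $\C^q=\C^p\otimes\C^p$ with the space with basis $(\ket a)_{a\in V}$. Let $\T\subset\Un(q)$ be the torus of diagonal unitaries. It contains the group
\[K=\{k_b:b\in V\},\qquad k_b\ket a=\zeta^{2[b,a]}\ket a .\]

A copy of $\C^q$ will be called a \emph{cell}, and a copy of $\C^p$ a \emph{wire}.

\begin{definition}[The gate]
\label{def:gate}
For $u\in\Un(q)$, the \emph{elementary gate} acts on a cell and a wire by
\[G=\sum_{a\in V}u\ket a\bra a\otimes W(a).\]
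The two-site gate $U_u$ regards its left site as a pair of wires and its right site as a cell. It applies $G$ to the cell and the first wire, then $G$ to the cell and the second wire, and finally swaps the two sites.
\end{definition}

From now on, ``the circuit'' is the brickwork circuit of $U_u$. By \eqref{eq:weyl}, for every $b\in V$,
\begin{equation}
\label{eq:gate}
G^*\bigl(1\otimes W(b)\bigr)G=k_b\otimes W(b),\qquad G^*\bigl(uk_{-b}u^*\otimes W(b)\bigr)G=1\otimes W(b).
\end{equation}

\begin{definition}[Generating unitary]
\label{def:generating}
The unitary $u$ is \emph{generating} if, for all nonzero $b,c\in V$, the images of $k_b$ and $uk_cu^*$ generate a dense subgroup of $\PU(q)$.
\end{definition}

Some hypothesis on $u$ is needed: for $u=1$, the diagonal observables of a cell travel without change. A Clifford unitary is never generating, because the group in the definition is then finite.

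\section{Lines and duality}
\label{sec:lines}

Because of the swaps, the cells move to the left and the wires move to the right. Let cell $j$ be the one that starts at site $2j+1$, and let wires $2n$ and $2n+1$ be those that start at site $-2n$. They meet exactly once, on the sites $(j-n,j-n+1)$, in layer number $j+n$ (the first layer has number $0$, and negative numbers refer to the past). So the circuit consists of one elementary gate for each $(j,w)\in\Z^2$, acting on cell $j$ and wire $w$. Each cell meets the wires in increasing order, and each wire meets the cells in increasing order.

Let $\eA_{j,w}:M_q\to\A$ and $\eB_{j,w}:M_p\to\A$ give the Heisenberg observables of cell $j$ and wire $w$ just before the gate $(j,w)$. The evolution through the first $t$ layers is $P^ts^{-t}$, and $P^{j+n}s^{-(j+n)}s^{j-n}=P^jQ^n$. Hence, for all $j$ and $w$,
\begin{equation}
\label{eq:covariance}
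P\circ\eA_{j,w}=\eA_{j+1,w},\qquad Q\circ\eA_{j,w}=\eA_{j,w+2},
\end{equation}
and the same holds for $\eB_{j,w}$.

\begin{lemma}
\label{lem:rectangle}
Let $I=[i,i')$ and $J=[v,v')$ be finite intervals. The ranges of the maps $\eA_{j,v}$ $(j\in I)$ and $\eB_{i,w}$ $(w\in J)$ commute pairwise, so they generate an algebra $\A_{I\times J}\simeq M_q^{\otimes I}\otimes M_p^{\otimes J}$. In this algebra, $\eA_{j,v'}$ and $\eB_{i',w}$ are obtained from $\eA_{j,v}$ and $\eB_{i,w}$ by $O\mapsto\Gamma^*O\Gamma$, where $\Gamma$ is the time-ordered product of the gates of $I\times J$. Every local observable belongs to some $\A_{I\times J}$.
\end{lemma}

\begin{proof}
By \eqref{eq:covariance} we may assume that the gates of $I\times J$ lie in nonnegative layers. Consider the gates $(j,w)$ in nonnegative layers such that $j<i'$, $w<v'$ and $(j,w)\notin I\times J$. This set is finite, and with any gate it contains all the earlier gates of nonnegative layers on the same cell or wire. Let $\Gamma_0$ be their time-ordered product. For $j\in I$, the gates of the set that act on cell $j$ are exactly those preceding $(j,v)$. For $w\in J$, those that act on wire $w$ are exactly those preceding $(i,w)$. So $\eA_{j,v}$ and $\eB_{i,w}$ are the conjugates, by the same unitary $\Gamma_0$, of the inclusions of distinct tensor factors. This proves the first claim, and appending the gates of $I\times J$ proves the second.

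Appending them one at a time shows that the inputs of every gate of $I\times J$ lie in $\A_{I\times J}$. At time $0$ each cell and each wire is the input of some gate, which gives the last claim.
\end{proof}

Let $\Li=\bigotimes_{j\in\Z}M_q$ be a second chain, whose shift is also written $s$, and let $\Li_I$ be the algebra of a finite interval $I$. By Lemma~\ref{lem:rectangle}, $\eA_w=\bigotimes_j\eA_{j,w}$ is an embedding of $\Li$ into $\A$. We call it the \emph{line} $w$: it describes all the cells just before they meet wire $w$. We now compare consecutive lines.

For $g\in\Un(q)$, let $\gamma_g$ be the automorphism of $\Li$ that acts by $O\mapsto gOg^*$ on every site. An observable has \emph{charge} $c\in V$ if $\gamma_{k_b}(O)=\zeta^{2[b,c]}O$ for all $b$. For a word $\ba\in V^I$, write $\Sigma\ba$ for the sum of its letters; then $\ket\ba\bra{\ba'}$ has charge $\Sigma\ba-\Sigma\ba'$. The observables of charge $0$ are called \emph{neutral}, and form a $C^*$-algebra $\Li^K$.

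\begin{definition}[Duality]
For $\ba\in V^I$, put $\Omega(\ba)=\sum_{l<j}[a_j,a_l]$, and let $D_I\ket\ba=\zeta^{\Omega(\ba)}\ket\ba$. For a neutral $O\in\Li_I$, define $\kappa(O)=D_I^*OD_I$.
\end{definition}

Thus $\kappa$ multiplies a neutral $\ket\ba\bra{\ba'}$ by $\zeta^{\Omega(\ba')-\Omega(\ba)}$. Adding a letter at either end of $\ba$ changes $\Omega(\ba)$ by an amount that depends only on this letter and on $\Sigma\ba$, so the definition does not depend on $I$. Therefore $\kappa$ extends to an automorphism of $\Li^K$. It commutes with $s$, and with $\gamma_g$ for $g\in\T$. This is the Kennedy--Tasaki duality.

\begin{lemma}
\label{lem:lines}
For all $w\in\Z$ and $O\in\Li^K$, we have $\eA_{w+1}(\gamma_u(O))=\eA_w(\kappa(O))$.
\end{lemma}

\begin{proof}
It is enough to take $O\in\Li_I$. By \eqref{eq:weyl}, the product of the gates of $I\times\{w\}$ is
\[\Gamma=\sum_{\ba\in V^I}u^{\otimes I}D_I\ket\ba\bra\ba\otimes W(\Sigma\ba).\]
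A neutral $O$ only connects words with the same sum. So the Weyl operators cancel, and $\Gamma^*(\gamma_u(O)\otimes1)\Gamma=\kappa(O)\otimes1$. Apply Lemma~\ref{lem:rectangle}.
\end{proof}

The duality joins two opposite charges by a string, which detects any charge between them.

\begin{lemma}
\label{lem:string}
Let $O_1$, $O$, $O_2$ be supported in three disjoint intervals, in this order from left to right, and have charges $-c'$, $c$, $c'$. Then
\[\kappa(O_1O_2)\,O=\zeta^{2[c,c']}\,O\,\kappa(O_1O_2).\]
\end{lemma}

\begin{proof}
We may assume that the intervals are adjacent and that $O_1=\ket\ba\bra{\ba'}$ and $O_2=\ket\bb\bra{\bb'}$. For a word $\bmm$ on the middle interval, $\Omega(\ba'\bmm\bb')-\Omega(\ba\bmm\bb)$ is the sum of a term that does not depend on $\bmm$ and of
\[[\Sigma\bmm,\Sigma\ba'-\Sigma\ba]+[\Sigma\bb'-\Sigma\bb,\Sigma\bmm]=2[-c',\Sigma\bmm].\]
So $\kappa(O_1O_2)$ is a multiple of $O_1\otimes k_{-c'}\otimes\dots\otimes k_{-c'}\otimes O_2$, and the claim follows from the definition of charge.
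\end{proof}

Finally we describe $\kappa$ in Fourier terms. On a cell, put $X_b\ket a=\ket{a+b}$. A \emph{finite configuration} is a pair $(x,z)$ of finitely supported sequences in $V^\Z$. The \emph{Weyl strings} $R(x,z)=\bigotimes_jX_{x_j}k_{z_j}$ form an orthonormal basis of the local observables of $\Li$. The charge of $R(x,z)$ is $\sum_jx_j$, and we call the configuration \emph{neutral} when this sum is $0$.

\begin{lemma}
\label{lem:labels}
There is $f\in\Un(q)$ such that $\gamma_f(R(x,z))$ equals $R(z,x)$ up to a phase, for all $(x,z)$. If $(x,z)$ is neutral, $\kappa(R(x,z))$ equals $R(x,z+\tilde x)$ up to a phase, where
\[2\tilde x_l=\sum_{j<l}x_j-\sum_{j>l}x_j .\]
\end{lemma}

\begin{proof}
The Fourier matrix $f\ket a=p^{-1}\sum_c\zeta^{2[a,c]}\ket c$ is unitary and Hermitian, and $fX_b=k_bf$. So it exchanges $X_b$ and $k_b$. The second claim follows from the identity $\Omega(\ba)-\Omega(\ba+x)=-\Omega(x)+2\sum_l[\tilde x_l,a_l]$.
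\end{proof}

\section{Stationarity, Symmetry and Solitons}
\label{sec:solitons}

Lemma~\ref{lem:lines} does not determine the state of a line from that of the previous line. The charged observables depend on the wire, which may be correlated with the cells in an arbitrary way. We show that, for stationary measures, the neutral observables are enough.

Let $\X$ be the compact metrizable space of sequences $y=(y_w)_{w\in\Z}$ of states of $\Li$ such that
\begin{equation}
\label{eq:admissible}
y_{w+1}\circ\gamma_u=y_w\circ\kappa\quad\text{on }\Li^K,\qquad\text{for all }w .
\end{equation}
It carries the commuting homeomorphisms $Sy=(y_w\circ s)_w$ and $Ty=(y_{w+1})_w$. The main step of the paper is the following.

\begin{proposition}
\label{prop:symmetric}
Let $u$ be generating, and let $\nu$ be a probability measure on $\X$ invariant under $S$ and $T$. Then, $\nu$-almost surely, $y_w\circ\gamma_g=y_w$ for all $w\in\Z$ and $g\in\Un(q)$.
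\end{proposition}

To handle random states, we work in the algebra $\B=C(\X,\Li)$ of continuous functions from $\X$ to $\Li$. An element is \emph{local} if it belongs to some $\B_I=C(\X,\Li_I)$. The maps $\gamma_g$ act pointwise on $\B$, which defines charges, and $\kappa$ acts pointwise on $\B^K=C(\X,\Li^K)$. Define two commuting automorphisms of $\B$ by
\[(\hat sF)(y)=s\bigl(F(Sy)\bigr),\qquad(\hat uF)(y)=\gamma_u\bigl(F(T^{-1}y)\bigr).\]
The first one commutes with $\kappa$ and with all $\gamma_g$. As $C(\X)$ is central, Theorem~\ref{thm:decomposition} applies to $\hat s$, both on $\B$ and on $\B^K$. For a state $\xi$ of $\B$, put
\[\Sym(\xi)=\{g\in\Un(q):\xi\circ\gamma_g=\xi\}.\]
This is a closed subgroup that contains the scalars, and $\Sym(\xi\circ\hat u)=u^*\Sym(\xi)u$.

\begin{definition}[Dual pair]
Two ergodic states $\xi,\xi'$ of $\B$ form a \emph{dual pair} $(\xi,\xi')$ if $\xi'=\xi\circ\kappa$ on $\B^K$.
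\end{definition}

The next three lemmas compare the members of a dual pair. The first one rests on the connectedness of $\T$.

\begin{lemma}
\label{lem:torus}
For a dual pair, $\T\subset\Sym(\xi)$ if and only if $\T\subset\Sym(\xi')$.
\end{lemma}

\begin{proof}
Assume $\T\subset\Sym(\xi)$. Every local element of $\B$ is a finite sum of local elements $F$ with $\gamma_g(F)=\chi(g)F$ for all $g\in\T$, where $\chi$ is a character of $\T$. We must show that $\xi'(F)=0$ when $\chi\ne1$. A product of $p$ translates
\[F'=F\,\hat s^{j_2}(F)\cdots\hat s^{j_p}(F)\]
transforms by the character $\chi^p$. This character is trivial on $K$, so $F'\in\B^K$. It is nontrivial on $\T$, whose dual group has no torsion. Since $\kappa$ commutes with the action of $\T$, we get $\xi'(F')=\xi(\kappa(F'))=0$. Now take Ces\`aro limits in $j_p$, then in $j_{p-1}$, and so on. Theorem~\ref{thm:decomposition}(i) gives $\xi'(F)^p=0$. For the converse, use $\kappa^{-1}$.
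\end{proof}

\begin{lemma}
\label{lem:breaking}
For a dual pair, if $K\cap\Sym(\xi)=\{1\}$ then $K\subset\Sym(\xi')$. The same holds with $\xi$ and $\xi'$ exchanged.
\end{lemma}

\begin{proof}
Let $\Lambda(\xi)$ be the set of $c\in V$ such that $\xi(F)\neq0$ for some local $F$ of charge $c$. Then $k_b\in\Sym(\xi)$ if and only if $[b,c]=0$ for all $c\in\Lambda(\xi)$. We claim that
\[[c,c']=0\qquad\text{for all }c\in\Lambda(\xi)\text{ and }c'\in\Lambda(\xi').\]
This proves the lemma: it gives $k_{c'}\in\Sym(\xi)$ for every $c'\in\Lambda(\xi')$, so $K\cap\Sym(\xi)=\{1\}$ forces $\Lambda(\xi')=\{0\}$, and symmetrically.

Take $F$ of charge $c$ and $F'$ of charge $c'$ with $\xi(F)\ne0$ and $\xi'(F')\ne0$. After a translation, both belong to some $\B_{[0,r)}$. Put $N_j=\kappa(F'^*\,\hat s^j(F'))$ and $\lambda=\zeta^{2[c,c']}$. By Lemma~\ref{lem:string}, applied at each point of $\X$,
\[N_j\,\hat s^l(F)=\lambda\,\hat s^l(F)\,N_j\qquad\text{for }r\le l\le j-r .\]
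Fix $n$, let $j\ge2r+n$, and average over $r\le l<r+n$. In the notation of \eqref{eq:variance},
\[(1-\lambda)\,\xi(F)\,\xi(N_j)=\lambda\,\xi(\Delta_nN_j)-\xi(N_j\Delta_n).\]
We have $\|N_j\|\le\|F'\|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:variance}, the right-hand side tends to $0$ as $n\to\infty$, uniformly in $j$. So $\lambda\neq1$ would imply $\xi(N_j)\to0$ as $j\to\infty$. But $\xi(N_j)=\xi'(F'^*\,\hat s^j(F'))$ tends to $|\xi'(F')|^2\ne0$ in Ces\`aro mean. Hence $\lambda=1$, and $[c,c']=0$ because $p$ is odd.
\end{proof}

We now introduce the quantity to which recurrence will be applied. A state $\xi$ of $\B$ restricts to a probability measure $\nu_\xi$ on $\X$. For $O\geq0$ in $\Li_I$, the functional $h\mapsto\xi(hO)$ on $C(\X)$ is a measure bounded by $\|O\|\nu_\xi$. By the Radon--Nikodym theorem, there is a measurable function $\rho_I:\X\to\Li_I$, with $\rho_I\ge0$ and $\tau(\rho_I)=1$, such that
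\[\xi(F)=\int\tau\bigl(\rho_I(y)F(y)\bigr)\,d\nu_\xi(y)\qquad\text{for }F\in\B_I .\]

\begin{definition}[Fourier weight]
The \emph{Fourier weight} of $\xi$ in the window $I$ is $\Pi_I(\xi)=\int\tau(\rho_I^2)\,d\nu_\xi$. We also put $\Pi=\sum_{n\ge1}2^{-n}q^{-(2n+1)}\,\Pi_{[-n,n]}$.
\end{definition}

By Parseval's identity, $\tau(\rho_I^2)$ is the sum of the squared moduli of the expectations of the Weyl strings supported in $I$. It is at most $q^{|I|}$, so $\Pi$ is bounded. Continuous functions are dense in $L^2(\nu_\xi)$, so
\[\Pi_I(\xi)=\sup_{F\in\B_I}\bigl(2\operatorname{Re}\xi(F)-\xi(\tau(F^*F))\bigr),\]
where $\tau$ is applied pointwise. This formula shows that $\Pi$ is a Borel function of $\xi$. It also shows that $\Pi(\xi\circ\hat u)=\Pi(\xi)$, because $\hat u$ preserves $\B_I$ and commutes with the pointwise trace.

\begin{lemma}
\label{lem:weight}
For a dual pair, if $K\cap\Sym(\xi)=\{1\}$ then $\Pi(\xi')<\Pi(\xi)$. The same holds with $\xi$ and $\xi'$ exchanged.
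\end{lemma}

\begin{proof}
Let $\rho_I$ and $\rho_I'$ be the densities of $\xi$ and $\xi'$. Let $E$ be the average of the $\gamma_k$ over $k\in K$, which is the orthogonal projection onto the neutral observables. Since $\xi'=\xi\circ\kappa$ on $\B^K$, we have $\nu_{\xi'}=\nu_\xi$, and $E\rho'_I=D_I(E\rho_I)D_I^*$ almost everywhere. By Lemma~\ref{lem:breaking}, $\rho_I'=E\rho_I'$. Therefore
\[\Pi_I(\xi')=\int\tau\bigl((E\rho_I)^2\bigr)\,d\nu_\xi\le\Pi_I(\xi).\]
Equality for all $I=[-n,n]$ would mean that $\xi$ is $K$-invariant, which it is not. The other case is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
Define a state of $\B$ by $\Phi(F)=\int y_0(F(y))\,d\nu(y)$. It is $\hat s$-invariant because $\nu$ is $S$-invariant. By $T$-invariance and \eqref{eq:admissible}, every $F\in\B^K$ satisfies
\[\Phi(\hat uF)=\int y_1\bigl(\gamma_u(F(y))\bigr)\,d\nu(y)=\Phi(\kappa F).\]
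Let $m$ be the ergodic decomposition of $\Phi$. By Theorem~\ref{thm:decomposition}(i), the maps $\xi\mapsto\xi\circ\kappa$ and $\eta\mapsto(\eta\circ\hat u)|_{\B^K}$ send ergodic states of $\B$ to ergodic states of $\B^K$. The two images of $m$ have the same barycentre, so they are equal by Theorem~\ref{thm:decomposition}(ii). Take two copies of $m$ that are conditionally independent over this common image. We obtain random ergodic states $\xi$ and $\eta$, \emph{both of law $m$}, such that $\xi$ and $\xi'=\eta\circ\hat u$ almost surely form a dual pair. Recall that $\Sym(\xi')=u^*\Sym(\eta)u$ and $\Pi(\xi')=\Pi(\eta)$.

Consider the following Borel sets of ergodic states:
\[\mathcal E_1=\{\varphi:K\cap\Sym(\varphi)=\{1\}\},\qquad\mathcal E_2=\{\varphi:uKu^*\cap\Sym(\varphi)=\{1\}\}.\]
Since $u$ is generating, a state outside $\mathcal E_1\cup\mathcal E_2$ has symmetry group $\Un(q)$.

Suppose that $\xi\in\mathcal E_1$. Lemma~\ref{lem:breaking} gives $K\subset\Sym(\xi')$, so $\eta\notin\mathcal E_2$. Moreover $\Sym(\eta)\neq\Un(q)$, since otherwise Lemma~\ref{lem:torus} would give $K\subset\T\subset\Sym(\xi)$. Hence $\eta\in\mathcal E_1$. The events $\{\xi\in\mathcal E_1\}$ and $\{\eta\in\mathcal E_1\}$ have the same probability, so they coincide almost surely. On this event $\Pi(\eta)<\Pi(\xi)$ by Lemma~\ref{lem:weight}, while both sides have the same integral $\int_{\mathcal E_1}\Pi\,dm$. It follows that $m(\mathcal E_1)=0$.

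Suppose now that $\eta\in\mathcal E_2$, that is, $K\cap\Sym(\xi')=\{1\}$. Lemma~\ref{lem:breaking} gives $\xi\notin\mathcal E_1$ and Lemma~\ref{lem:torus} gives $\Sym(\xi)\ne\Un(q)$, so $\xi\in\mathcal E_2$. Lemma~\ref{lem:weight} gives $\Pi(\xi)<\Pi(\eta)$, and as before $m(\mathcal E_2)=0$.

Thus $m$-almost every state is $\Un(q)$-invariant, and so is $\Phi$. Testing this on $F=hO$ with $h\in C(\X)$ shows that $y_0(\gamma_g(O))=y_0(O)$ almost surely, for each $g$ and $O$. We conclude by letting $g$ and $O$ run over countable dense sets, and by $T$-invariance.
\end{proof}

We can now name the finite obstructions to thermalization. There is one for each direction of motion. For $\ell\ge0$, let $\Gamma_\ell=G_\ell\cdots G_1$ be the unitary on $\C^q\otimes(\C^p)^{\otimes\ell}$ that describes one cell crossing $\ell$ wires; here $G_i$ is the gate $G$ on the cell and the $i$-th wire.

\begin{definition}[Solitons]
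A \emph{line soliton} is a nonzero finite configuration from which the maps
\[(x,z)\mapsto(z,x)\qquad\text{and}\qquad(x,z)\mapsto(x,z+\tilde x),\]
applied any number of times (possibly zero) and in any order, only produce neutral configurations. A \emph{wire soliton} of width $\ell$ is a non-scalar $B\in M_p^{\otimes\ell}$ such that $\Gamma_\ell^*(1\otimes B)\Gamma_\ell=\lambda\,(1\otimes B)$ for some $\lambda\in\C$.
\end{definition}

As in \cite{HST}, these are finite objects that never spread: the whole orbit of a line soliton stays in any interval that contains its support.

\begin{proposition}
\label{prop:extraction}
Let $u$ be generating. If the circuit does not thermalize uniformly in density, then there is a line soliton or a wire soliton.
\end{proposition}

\begin{proof}
Let $\mu\ne\delta_\tau$ be a stationary measure, given by Proposition~\ref{prop:stationary}. By Lemma~\ref{lem:lines}, $y(\omega)=(\omega\circ\eA_w)_w$ belongs to $\X$. By \eqref{eq:covariance}, $y(\omega\circ P)=Sy(\omega)$ and $y(\omega\circ Q)=T^2y(\omega)$. So the mean of the laws of $y(\omega)$ and $Ty(\omega)$ is invariant under $S$ and $T$. By Proposition~\ref{prop:symmetric}, all the states $y_w=\omega\circ\eA_w$ are $\Un(q)$-invariant for $\mu$-almost every $\omega$. There are two cases.\medskip

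\emph{Case 1: with positive probability, $y_w\ne\tau$ for some $w$.} Fix such a sequence $y$ of invariant states. Consider the nonempty set of nonzero finite configurations $(x,z)$ such that $y_w(R(x,z))\ne0$ for some $w$. Its elements are neutral, by $K$-invariance. It is stable under $(x,z)\mapsto(z,x)$, by Lemma~\ref{lem:labels} and $\gamma_f$-invariance. Finally, \eqref{eq:admissible} and $\gamma_u$-invariance give
\[y_{w-1}\bigl(\kappa(R(x,z))\bigr)=y_w\bigl(R(x,z)\bigr),\]
so it is also stable under $(x,z)\mapsto(x,z+\tilde x)$. Each of its elements is a line soliton.\medskip

\emph{Case 2: almost surely, $y_w=\tau$ for all $w$.} We assume that there is no wire soliton and show that $\mu=\delta_\tau$, a contradiction. Fix $J=[v,v+\ell)$ and write $\eB_j=\bigotimes_{w\in J}\eB_{j,w}$.

We first show that the wires are uncorrelated with the cells they are about to meet. Let $B\in M_p^{\otimes\ell}$, let $O\in\Li_{[0,n)}$ be traceless, and put $Y=\eB_0(B)\,\eA_v(O)$. For $0\le i<r$, the observables
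\[P^{in}Y=\eB_{in}(B)\,\eA_v(s^{in}O)\]
belong to $\A_{[0,rn)\times J}$ and have the same Hilbert--Schmidt norm. They are pairwise orthogonal. Indeed, by Lemma~\ref{lem:rectangle}, $\eB_{in}(B)$ and the $P^{i'n}Y$ with $i'<i$ lie in $\A_{[0,in)\times J}$, while $\eA_v(s^{in}O)$ is a traceless operator on other tensor factors.

Let $\rho$ be the density of $\omega$ on $\A_{[0,rn)\times J}$ with respect to $\tau$. The average of its conjugates by the $p^{2\ell}$ Weyl operators of the wires is the density of $y_v$, which is $1$. Hence $\rho\le p^{2\ell}$ and $\tau(\rho^2)\le p^{2\ell}$. Bessel's inequality gives
\[\sum_{0\le i<r}|\omega(P^{in}Y)|^2\le p^{2\ell}\,\tau(Y^*Y).\]
All the terms have the same mean under $\mu$, and $r$ is arbitrary. Therefore
\begin{equation}
\label{eq:uncorrelated}
\omega\bigl(\eB_0(B)\,\eA_v(O)\bigr)=0\quad\text{almost surely}.
\end{equation}

Next, define $\Psi(B)=(\tau\otimes\mathrm{id})\bigl(\Gamma_\ell^*(1\otimes B)\Gamma_\ell\bigr)$. This map preserves the trace, and it is an isometry followed by an orthogonal projection. Its eigenvalues have modulus at most $1$, and a traceless eigenvector whose eigenvalue has modulus $1$ would be a wire soliton. So $\Psi^n(B)\to0$ for every traceless $B$. By Lemma~\ref{lem:rectangle}, the normalized partial trace of $\eB_n(B)$ over the cells of $\A_{[0,n)\times J}$ is $\eB_0(\Psi^n(B))$. The difference between these two observables is a finite sum of observables as in \eqref{eq:uncorrelated}. By stationarity,
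\[\int|\omega(\eB_0(B))|\,d\mu=\int|\omega(\eB_n(B))|\,d\mu\le\|\Psi^n(B)\|\longrightarrow0\]
for traceless $B$. Together with \eqref{eq:uncorrelated}, this shows that almost surely $\omega=\tau$ on $\A_{[0,n)\times J}$ for all $n$ and $J$. By stationarity the same holds on every rectangle, and $\omega=\tau$ by Lemma~\ref{lem:rectangle}.
\end{proof}

\section{Thermalization in Density}
\label{sec:main}

It remains to exclude both kinds of soliton, which is a matter of algebra.

\begin{lemma}
\label{lem:noline}
There is no line soliton.
\end{lemma}

\begin{proof}
Identify a finitely supported $x\in V^\Z$ with the Laurent polynomial $\sum_jx_j\mathsf t^j$. Let $\ord(x)$ be its order of vanishing at $\mathsf t=1$, with $\ord(0)=\infty$. A configuration $(x,z)$ is neutral exactly when $\ord(x)\ge1$. In that case $\tilde x$ is finitely supported and $2(\tilde x_l-\tilde x_{l-1})=x_{l-1}+x_l$, that is,
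\[2(1-\mathsf t)\,\tilde x=(1+\mathsf t)\,x .\]
As $p$ is odd, $\ord(\tilde x)=\ord(x)-1$.

Suppose that a line soliton exists. In its orbit, choose $(x,z)$ for which $r=\min(\ord(x),\ord(z))$ is smallest. Then $r$ is finite, and after exchanging $x$ and $z$ if necessary we have $\ord(x)=r$. But $(x,z+\tilde x)$ also belongs to the orbit, and $\ord(z+\tilde x)=r-1$. This is a contradiction.
\end{proof}

The next proof uses the connectedness of $\T$ a second time.

\begin{lemma}
\label{lem:nowire}
If $u$ is generating, there is no wire soliton.
\end{lemma}

\begin{proof}
We argue by induction on the width, the case of width $0$ being trivial. Assume that there is no soliton of width $\ell$, and let $B\ne0$ satisfy $\Gamma_{\ell+1}^*(1\otimes B)\Gamma_{\ell+1}=\lambda(1\otimes B)$. Then $|\lambda|=1$. Expand $B=\sum_bB_b\otimes W(b)$ on the last wire. By the first identity of \eqref{eq:gate},
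\begin{equation}
\label{eq:components}
\Gamma_\ell^*(k_b\otimes B_b)\Gamma_\ell=\lambda\,(1\otimes B_b)\qquad\text{for all }b\in V .
\end{equation}
So $B_0$ is scalar, and it suffices to show that $B_b=0$ for $b\ne0$. This is clear if $\ell=0$, because $k_b$ is not scalar. Let $\ell\ge1$, and suppose that $B_b\ne0$ for some $b\ne0$. Consider the compact group
\[\mathcal H=\bigl\{(g,h)\in\Un(q)\times\Un(p^\ell):\Gamma_\ell^*(g\otimes h)\Gamma_\ell=1\otimes h\bigr\}.\]
By the induction hypothesis,
\begin{equation}
\label{eq:scalar}
\text{if $(g,h)\in\mathcal H$ and $g$ is scalar, then $h$ is scalar.}
\end{equation}

Multiplying \eqref{eq:components} by its adjoint gives $\Gamma_\ell^*(1\otimes B_b^*B_b)\Gamma_\ell=1\otimes B_b^*B_b$, so $B_b^*B_b$ is scalar. After rescaling, $B_b$ is unitary and $(\lambda^{-1}k_b,B_b)\in\mathcal H$. By the second identity of \eqref{eq:gate}, $\mathcal H$ also contains
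\[e_c=\bigl(uk_{-c}u^*,\,W_\ell(c)\bigr)\qquad\text{for every }c\in V,\]
where $W_\ell(c)$ is $W(c)$ acting on the $\ell$-th wire. Since $u$ is generating and $\mathcal H$ is compact, the first coordinate maps $\mathcal H$ onto $\PU(q)$.

Choose $c,c'$ with $[c,c']\neq0$, and $d\in\T$ with $d^p=k_{-c}$. There is an element $e=(g,h)$ of $\mathcal H$ with $g$ proportional to $udu^*$. Applying \eqref{eq:scalar} to $e^pe_c^{-1}$ shows that $h^p$ is proportional to $W_\ell(c)$. The commutator of $e$ and $e_{c'}$ has first coordinate $1$, so \eqref{eq:scalar} also gives $hW_\ell(c')h^{-1}=\lambda'W_\ell(c')$ for some scalar $\lambda'$. Since $W(c')^p=1$, we have $\lambda'^p=1$, and $h^p$ commutes with $W_\ell(c')$. Hence $W(c)$ and $W(c')$ commute, which contradicts \eqref{eq:weyl}.
\end{proof}

\begin{theorem}
\label{thm:main}
If $u$ is generating, the brickwork circuit of $U_u$ thermalizes uniformly in density.
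\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:extraction} with Lemmas~\ref{lem:noline} and~\ref{lem:nowire}.
\end{proof}

\begin{corollary}
\label{cor:periodic}
Let $u$ be generating, and let $\omega$ be a state invariant under $\sigma^r$ for some $r\ge1$. Then $\omega\circ\alpha^t\to\tau$ along a set of times of density one. If $\omega$ is also invariant under a nonzero power of $\alpha$, then $\omega=\tau$.
\end{corollary}

\begin{proof}
When $r$ divides $n$, we have $\frac1n\sum_{t<n}|\omega(\alpha^tO)-\tau(O)|\le r\,\varepsilon_O(n)$. Take a sequence $(O_i)$ of local observables that is dense in the unit ball, and metrize $\St$ by $d(\omega,\omega')=\sum_i2^{-i}|\omega(O_i)-\omega'(O_i)|$. The bounded nonnegative sequence $d(\omega\circ\alpha^t,\tau)$ tends to $0$ in Ces\`aro mean, hence along a set of density one. If it is periodic, it vanishes.
\end{proof}

We now show that the hypothesis is almost always satisfied. Much more general results on generation by prescribed conjugacy classes are known \cite{Gerhardt}, but our case has a short direct proof. For openness only, we use the following fact \cite{Field}: in a compact connected semisimple Lie group, the pairs that generate a dense subgroup form an open set.

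\begin{proposition}
\label{prop:generic}
The generating unitaries form an open subset of $\Un(q)$ of full Haar measure. It contains every unitary whose $q^2$ entries are algebraically independent over $\Q$.
\end{proposition}

\begin{proof}
Openness follows from the fact just quoted, since there are finitely many pairs $(b,c)$. Fix nonzero $b,c\in V$, and consider the following conditions on $h\in\mathrm{GL}_q(\C)$:
\begin{enumerate}
\item[($C_0$)] the operators $\Ad(k_b)$ and $\Ad(hk_ch^{-1})$ generate the algebra $\End(\mathfrak{sl}_q(\C))$;
\item[($C_n$)] the matrix $(k_b^{-1}hk_ch^{-1})^n$ is not scalar \quad($n\ge1$).
\end{enumerate}
Suppose that a unitary $h$ satisfies all of them. The closed subgroup of $\PU(q)$ generated by $k_b$ and $hk_ch^{-1}$ is then infinite, so its complexified Lie algebra is nonzero. This Lie algebra is invariant under the two operators of ($C_0$), so it is $\mathfrak{sl}_q(\C)$, and the subgroup is $\PU(q)$.

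Each condition fails on an algebraic subset of $\mathrm{GL}_q(\C)$ defined over $\Q(\zeta)$. If this subset is proper, it contains no matrix with algebraically independent entries. It also meets $\Un(q)$ in a null set, because $\Un(q)$ is connected and Zariski dense. So it suffices to satisfy each condition separately.

The matrices $k_b$ and $k_c$ have every $p$-th root of unity as an eigenvalue of multiplicity $p$. After multiplying $h$ on both sides by permutation matrices, we may replace both by $k=\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^q)$. In terms of matrix units, put
\[Y_+=\sum_{j<q}t_jE_{j+1,j},\qquad Y_-=\sum_{j<q}E_{j,j+1},\qquad Y_0=Y_-Y_+-Y_+Y_-=\sum_{j<q}t_j(E_{jj}-E_{j+1,j+1}).\]
Every traceless diagonal matrix has the form $Y_0$. We can therefore choose nonzero $t_j$ such that the differences between consecutive diagonal entries of $Y_0$ are distinct. Polynomials in $\ad Y_0$ then isolate each term of $Y_+$ and of $Y_-$, so $Y_+$ and $Y_-$ generate the Lie algebra $\mathfrak{sl}_q(\C)$. This Lie algebra is simple, so by Burnside's theorem $\ad Y_+$ and $\ad Y_-$ generate $\End(\mathfrak{sl}_q(\C))$.

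Take $h=\exp(\epsilon(Y_++Y_-))$. Since $kY_\pm k^{-1}=\zeta^{\pm1}Y_\pm$,
\[g_\epsilon=k^{-1}hkh^{-1}=1+\epsilon Y+O(\epsilon^2),\qquad\text{where}\quad Y=(\zeta^{-1}-1)Y_++(\zeta-1)Y_- .\]
For each $n\geq1$, this gives ($C_n$) when $\epsilon\ne0$ is small enough. As $\epsilon\to0$, the operators $(\Ad(g_\epsilon)-1)/\epsilon$ and $(\Ad(kg_\epsilon k^{-1})-1)/\epsilon$ tend to $\ad Y$ and $\ad(kYk^{-1})$. The span of these limits contains $\ad Y_+$ and $\ad Y_-$, because $\zeta\ne\zeta^{-1}$. Generating a full matrix algebra is an open condition, so ($C_0$) also holds for small $\epsilon\ne0$.
\end{proof}

\begin{example}
Let $p=3$. Let $H$ be a Hermitian $9\times9$ matrix whose $81$ real coordinates are, in any order, the numbers $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$ given by the first $81$ primes. They are algebraically independent by the Lindemann--Weierstrass theorem. The Cayley transform is birational, so the entries of the unitary $u=(1+iH)(1-iH)^{-1}$ are algebraically independent too. Hence $u$ is generating.
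\end{example}

\section{Other forms of thermalization}
\label{sec:other}

We now run the same circuit on a ring of $2N$ sites. Let $\mathcal F_N$ be the unitary of one period, that is, of an even layer followed by an odd layer. It commutes with the translation by two sites. A local observable $O$ makes sense on the ring when $N$ is large, and we write $O_x$ for its translate by $2x$ sites.

\subsection{Arbitrary states on a ring}

The time needed to thermalize to a given accuracy depends neither on the size of the ring nor on the initial state.

\begin{proposition}
\label{prop:ring}
For every local $O$ and every $n$, there is $N_0$ such that, for all $N\ge N_0$ and every density matrix $\rho$ on the ring,
\[\frac1{nN}\sum_{t=0}^{n-1}\sum_{x=0}^{N-1}\Bigl|\tr\bigl(\rho\,\mathcal F_N^{-t}O_x\mathcal F_N^t\bigr)-\tau(O)\Bigr|\le\varepsilon_O(n).\]
\end{proposition}

\begin{proof}
The observables $\alpha^t\sigma^xO$ with $0\le t,x<n$, and all the gates needed to compute them, lie in a fixed finite interval. When $N$ is large, this interval can be identified with an arc of the ring, and $\alpha^t\sigma^xO$ with $\mathcal F_N^{-t}O_x\mathcal F_N^t$. The restriction of $\rho$ to the arc extends to a state of $\A$. So the average over $0\le t,x<n$ is at most $\varepsilon_O(n)$. Now average this bound over the $N$ translates of $\rho$.
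\end{proof}

\subsection{Eigenstates}

\begin{theorem}
\label{thm:eth}
Let $u$ be generating and let $O$ be a local observable. There is a sequence $\delta_N\to0$ such that any two unit eigenvectors $\psi,\psi'$ of $\mathcal F_N$ satisfy
\[\frac1N\sum_{x=0}^{N-1}\bigl|\langle\psi,O_x\psi'\rangle-\tau(O)\langle\psi,\psi'\rangle\bigr|\le\delta_N .\]
If they are also eigenvectors of the translation by two sites, then
\[\bigl|\langle\psi,O\psi'\rangle-\tau(O)\langle\psi,\psi'\rangle\bigr|\le\delta_N .\]
\end{theorem}

\begin{proof}
We may assume that $\tau(O)=0$. Fix $n$, take $N\ge N_0$, and put $O_{x,t}=\mathcal F_N^{-t}O_x\mathcal F_N^t$. The vectors $\phi_r=\psi+i^r\psi'$, for $0\le r\le3$, satisfy $\sum_r\|\phi_r\|^2=8$. Since $\psi$ and $\psi'$ are eigenvectors, polarization gives
\[|\langle\psi,O_x\psi'\rangle|=|\langle\psi,O_{x,t}\psi'\rangle|\le\frac14\sum_{r=0}^3|\langle\phi_r,O_{x,t}\phi_r\rangle| .\]
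Average over $0\le t<n$ and $0\le x<N$, and apply Proposition~\ref{prop:ring} to each $\phi_r$. We get
\[\frac1N\sum_{x=0}^{N-1}|\langle\psi,O_x\psi'\rangle|\le2\,\varepsilon_O(n).\]
Let $\delta_N$ be the supremum of the left-hand side over all $\psi$ and $\psi'$. Then $\limsup_N\delta_N\le2\varepsilon_O(n)$ for every $n$, so $\delta_N\to0$ by Theorem~\ref{thm:main}. For eigenvectors of the translation, all the terms of the sum are equal.
\end{proof}

No assumption on the multiplicities of the spectrum was made.

\begin{remark}
For fixed $O$ and $n$, the bound on each box involves a bounded number of gates. So for every $O$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If each gate of $\mathcal F_N$ is replaced by an arbitrary two-site unitary within distance $\delta$ of $U_u$, the first inequality of Theorem~\ref{thm:eth} still holds for all large $N$, with $\varepsilon$ in place of $\delta_N$.
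\end{remark}

\section{Open problems}
\label{sec:open}

An analogue of the soliton criterion of \cite{HST} thus holds for some circuits that do not act on characters, and it gives the strong ETH for a fixed homogeneous gate. Our gates form a special family, and we have said nothing about time-independent Hamiltonians. The following questions seem closer at hand.

\begin{itemize}
\item How fast do $\varepsilon_O(n)$ and $\delta_N$ tend to $0$? One expects $\delta_N$ to be exponentially small, as in \cite{Tsuji}.
\item Does Corollary~\ref{cor:periodic} hold along all times? This would be the analogue of the strong randomization of \cite{HST}.
\item Is there an example on a chain of qubits? Two involutions generate a dihedral group, so Definition~\ref{def:generating} cannot be met with $p=2$.
\item Does almost every dual-unitary gate satisfy Theorem~\ref{thm:main}? We used the fact that a cell acts on a wire through Weyl operators. Without it, the group $K$ would have to be replaced by a non-invertible symmetry.
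\end{itemize}

\end{document}
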